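\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\dd}{\textup{d}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Nikishin systems on trees]{Hermite--Pad\'e approximation, Nikishin systems on trees and perfectness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fidalgo Prieto and L\'opez Lagomasino proved in 2011 that Nikishin systems are perfect. These systems correspond to paths in the construction of Gonchar, Rakhmanov and Sorokin, which attaches Markov functions to rooted trees. We determine for which trees the theorem remains true: whatever the supporting intervals, all the systems carried by a forest are perfect if and only if no vertex has two children. For an arbitrary forest we prove that the classical monotonicity conditions on a multi-index are needed only across a branching, and that none of the remaining conditions can be weakened. The proof uses the flag minors of a matrix of weight functions. It contains a short new proof of the perfectness of Nikishin systems.
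\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to decide which generalized Nikishin systems are perfect for every choice of their measures, and to find normal multi-indices for the others. We first recall where the question comes from.

Following Mahler~\cite{mahler}, a system of functions is called \emph{perfect} when all its Hermite--Pad\'e problems are non-degenerate. Two classical families of Markov functions are perfect. For Angelesco systems, whose measures live on disjoint intervals, this is elementary. For the systems introduced by Nikishin~\cite{nikishin} in 1980, whose measures are nested Cauchy transforms, it remained a problem for thirty years. Driver and Stahl~\cite{DS} proved normality for the multi-indices that are non-increasing up to $1$, and Fidalgo Prieto and L\'opez Lagomasino~\cite{FL} removed this restriction.

In 1997 Gonchar, Rakhmanov and Sorokin~\cite{GRS} unified the two families by indexing the measures with the vertices of a tree; see also~\cite{AL}. They obtained normality under a monotonicity assumption along all branches. One is led to ask whether this assumption is again superfluous. To our knowledge the question has not been answered, and we answer it here.

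\bigskip

Some notation is required. For a real measure $\mu$ with compact support in $\R$, let
$$
\wh\mu(z):=\int\frac{\dd\mu(x)}{z-x}.
$$
Let $\calF$ be a finite forest, that is, a disjoint union of rooted trees. (The tree of~\cite{GRS} is obtained by joining all the roots to one more vertex, which carries no measure.) We write $u<v$ when $u$ is an ancestor of $v$. A \emph{fork} is a vertex with at least two children.

A family $(\Delta_v)_{v\in\calF}$ of compact intervals of positive length is \emph{admissible} if $\Delta_u\cap\Delta_v=\emptyset$ whenever $u$ is the parent of $v$, or $u$ and $v$ are distinct children of one vertex, or distinct roots. On each $\Delta_v$ we take a finite positive measure $\sigma_v$ with infinite support. The \emph{weight functions} $g_{u,v}$ are defined by $g_{v,v}=1$, by $g_{u,v}=0$ unless $u\le v$, and by
\begin{equation}\label{eq:g}
g_{u,v}(z):=\int_{\Delta_c}\frac{g_{c,v}(x)}{z-x}\,\dd\sigma_c(x)\qquad\text{if $c$ is a child of $u$ and $c\le v$.}
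\end{equation}
By induction, the function~\eqref{eq:g} is holomorphic outside $\Delta_c$ and has no zero on $\Delta_u$. The \emph{generalized Nikishin system} generated by the $\sigma_v$ consists of the functions
$$
f_v(z):=\int_{\Delta_r}\frac{g_{r,v}(x)}{z-x}\,\dd\sigma_r(x),\qquad v\in\calF,
$$
where $r$ is the root such that $r\le v$. It is a Nikishin system if $\calF$ is a path, and an Angelesco system if every vertex is a root.

A \emph{multi-index} is a family $\nn=(n_v)_{v\in\calF}$ of non-negative integers with sum $|\nn|\ge1$. The associated Hermite--Pad\'e problem asks for polynomials $p_v$ with $\deg p_v<n_v$, not all zero, and a polynomial $p$, such that
\begin{equation}\label{eq:HP}
R(z):=\sum_{v\in\calF}p_v(z)f_v(z)-p(z)=\calO\big(z^{-|\nn|}\big),\qquad z\to\infty.
\end{equation}
There are $|\nn|-1$ linear conditions on $|\nn|$ coefficients, so a solution exists. The multi-index is \emph{normal} if no solution satisfies $R(z)=\calO(z^{-|\nn|-1})$. The solution is then unique up to a constant factor, and the corresponding multiple orthogonal polynomial has degree exactly $|\nn|$. The system is \emph{perfect} if all multi-indices are normal.

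\begin{theo}\label{theo:1}
Let $\calF$ be a forest with any admissible family of intervals.
\begin{itemize}
\item[$(i)$] If $\calF$ has no fork, every generalized Nikishin system on these intervals is perfect.
\item[$(ii)$] If $\calF$ has a fork, there exist polynomials $\pi_v$, positive on $\Delta_v$, such that the system generated by the measures $\pi_v(x)\,\dd x$ is not perfect.
\end{itemize}
\end{theo}

Some restriction on the multi-index is therefore unavoidable. The classical one is $n_v\le n_u+1$ for all $u<v$. Our main positive result keeps only the inequalities for which a branching separates $u$ from $v$.

\begin{theo}\label{theo:2}
Assume that the multi-index $\nn$ satisfies
\begin{equation}\label{eq:C}
n_v\le n_u+1\quad\text{whenever $u<v$ and some $w>u$, not comparable with $v$, has $n_w\ge1$.}
\end{equation}
Then $\nn$ is normal for every generalized Nikishin system on $\calF$.
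\end{theo}

Condition~\eqref{eq:C} is empty when there is no fork, so Theorem~\ref{theo:2} contains Theorem~\ref{theo:1}$(i)$, and in particular the perfectness of Nikishin systems. Each of the inequalities that we have kept is needed, with its constant $1$.

\begin{theo}\label{theo:3}
Let $u<v$ and $u<w$ be vertices of $\calF$, with $v$ and $w$ not comparable. Define $\nn$ by $n_u=0$, $n_v=2$, $n_w=1$, by $n_a=2$ for the other common ancestors $a$ of $v$ and $w$, and by $n_a=0$ elsewhere. Then $\nn$ is not normal for a suitable choice of admissible intervals and measures.
\end{theo}

This multi-index satisfies all the inequalities~\eqref{eq:C} except one, which is replaced with $n_v=n_u+2$. On the other hand, we do not determine one by one all the multi-indices that are normal for every system. Some of them violate~\eqref{eq:C}, as shown in \S~\ref{sec:beyond}.

\bigskip

Two ingredients of the proof are classical. Zeros are carried from one interval to the next by orthogonality, as in~\cite{nikishin, DS, GRS}. A linear form is divided by the function whose coefficient has the largest degree, which uses the inversion of Markov functions, as in~\cite{FL}. In~\cite{FL} each quotient is rewritten in terms of a new Nikishin system, through a long series of transformations. We avoid this step: all the successive quotients are ratios of flag minors of the single matrix $(g_{u,v})$. We pass from a minor to its neighbours by three-term Pl\"ucker relations, a device familiar in total positivity~\cite{BFZ}.

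\medskip

The plan is the following. In \S~\ref{sec:normal} we derive Theorem~\ref{theo:2} from a bound on the number of zeros of linear forms in weight functions. Section~\ref{sec:cauchy} collects facts about Cauchy transforms. In \S~\ref{sec:minors} we study the minors, and in \S~\ref{sec:proof} we prove the bound. Theorems~\ref{theo:1}$(ii)$ and~\ref{theo:3} are proved in \S~\ref{sec:counter}, and \S~\ref{sec:beyond} describes a parity phenomenon outside the range~\eqref{eq:C}.

\section{Normality and zeros of linear forms}\label{sec:normal}

Given real polynomials $p_v$ with $\deg p_v<n_v$, we put for every vertex $u$
\begin{equation}\label{eq:A}
A_u:=\sum_{v\ge u}p_v\,g_{u,v},\qquad N_u:=\sum_{v\ge u}n_v.
\end{equation}
The function $A_u$ is holomorphic near $\Delta_u$ and real on $\Delta_u$. Throughout the paper zeros are counted without multiplicity.

\begin{theo}\label{theo:4}
Assume that $\nn$ satisfies~\eqref{eq:C}, and let $u\in\calF$. If the polynomials $p_v$, $v\ge u$, are not all zero, then $A_u$ has at most $N_u-1$ zeros on $\Delta_u$.
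\end{theo}

\begin{proof}[Proof of Theorem~\ref{theo:2}]
Suppose that~\eqref{eq:HP} has a solution with $R(z)=\calO(z^{-|\nn|-1})$. The equations are real, so we may take the $p_v$ real. Let $\mu$ be the sum of the measures $A_r\sigma_r$ over all roots $r$. Then $R-\wh\mu$ is a polynomial that vanishes at infinity. Hence $R=\wh\mu$, and $\int q\,\dd\mu=0$ for every polynomial $q$ of degree less than $|\nn|$.

Keep only the roots $r$ such that some $p_v$ with $v\ge r$ is non-zero. For these, $A_r$ has at most $N_r-1$ zeros on $\Delta_r$ by Theorem~\ref{theo:4}. Let $q$ have a simple zero at each sign change of each $A_r$, and if necessary one zero between two consecutive intervals, in such a way that $qA_r\ge0$ on every $\Delta_r$. Then $\deg q<|\nn|$. The supports are infinite, so $\int q\,\dd\mu>0$, a contradiction.
\end{proof}

\section{General results on Cauchy transforms}\label{sec:cauchy}

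\subsection{Jumps}

Let $\Delta$ be a compact interval, and let $f,g$ be holomorphic at the non-real points of a neighbourhood of $\Delta$. We write
$$
f\equiv g\quad\text{on }\Delta
$$
when $f-g$ extends holomorphically to a neighbourhood of $\Delta$. If $\mu$ is a real measure on $\Delta$, and $h$ is holomorphic near $\Delta$ and real on $\Delta$, then
\begin{equation}\label{eq:mult}
h\,\wh\mu\equiv\wh{h\mu}\quad\text{on }\Delta,
\end{equation}
because the difference is $\int\frac{h(z)-h(x)}{z-x}\,\dd\mu(x)$. By Liouville's theorem, a function which is holomorphic outside finitely many disjoint intervals, vanishes at infinity, and satisfies $f\equiv\wh{\mu_i}$ on the $i$-th interval, is equal to $\sum_i\wh{\mu_i}$. For instance, two measures $\mu,\nu$ on disjoint intervals satisfy
\begin{equation}\label{eq:product}
\wh\mu(z)\,\wh\nu(z)=\int\frac{\wh\nu(x)}{z-x}\,\dd\mu(x)+\int\frac{\wh\mu(x)}{z-x}\,\dd\nu(x).
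\end{equation}

We call a measure $\tau$ \emph{definite} if its support is infinite and $\tau$ or $-\tau$ is positive. We say that $f$ has a \emph{definite jump} on $\Delta$ if $f\equiv\wh\tau$ for some definite measure $\tau$ on $\Delta$. By~\eqref{eq:mult}, this property is preserved when $f$ is multiplied by a function holomorphic near $\Delta$, real and without zeros on $\Delta$.

\begin{lem}\label{lem:inverse}
Let $\tau$ be a definite measure on $\Delta$. Then $\wh\tau$ has no zero in $\C\setminus\Delta$, it vanishes to order exactly $1$ at infinity, and $1/\wh\tau$ has a definite jump on $\Delta$.
\end{lem}

\begin{proof}
We may assume that $\tau$ is positive. The first two assertions follow from the signs of the real and imaginary parts of $1/(z-x)$, and from $\tau(\Delta)>0$. The function $1/\wh\tau$ maps the upper half-plane into itself, and it is holomorphic and real on $\R\setminus\Delta$. Its Nevanlinna representation (see the Appendix of~\cite{KN}) therefore reads
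\begin{equation}\label{eq:inverse}
1/\wh\tau=\ell-\wh{\tau'},
\end{equation}
with $\ell$ affine and $\tau'$ a positive measure on $\Delta$. The support of $\tau'$ is infinite, since $\wh\tau$ is not rational.
\end{proof}

\subsection{From zeros of a function to zeros of its jump}

\begin{lem}\label{lem:zeros}
Let $E_1,\ldots,E_s$ be disjoint compact intervals, with union $E$. Let $\tau_i$ be a definite measure on $E_i$, and let $h_i$ be holomorphic near $E_i$ and real on $E_i$. Let $n,N\ge0$. Assume that $f$ is holomorphic on $\C\setminus E$, that
$$
f\equiv h_i\,\wh{\tau_i}\ \text{ on each }E_i,\qquad f(z)=\calO(z^{n-1})\ \text{ at infinity},
$$
and that $f$ has at least $n+N$ zeros in $\R\setminus E$. If the $h_i$ are not all identically zero, then
$$
\sum_{h_i\ne0}(Z_i+1)>N,
$$
where $Z_i$ is the number of zeros of $h_i$ on $E_i$.
\end{lem}

In particular, for $s=1$ the function $h_1$ has at least $N$ zeros on $E_1$, whether or not it vanishes identically.

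\begin{proof}
Let $W$ be the monic polynomial whose roots are $n+N$ of these zeros. If $q$ is a real polynomial with $\deg q<N$, then $qf/W$ is holomorphic outside $E$ and is $\calO(z^{-2})$. By~\eqref{eq:mult} it is the Cauchy transform of $\sum_i(qh_i/W)\tau_i$, so this measure has total mass zero. If the conclusion were false, we could choose $q\neq0$ as in \S~\ref{sec:normal} so that each $(qh_i/W)\tau_i$ is non-negative. The total mass would then be positive.
\end{proof}

\section{Minors of weight functions}\label{sec:minors}

This section contains the main step. We fix vertices $u_0,u_1,\ldots,u_m$, each a child of the previous one, and we abbreviate $u_i$ to $i$. Let $\Delta_{m+1}$ be the union, possibly empty, of the intervals of the children of $u_m$. Thus $\Delta_i\cap\Delta_{i+1}=\emptyset$ for $0\le i\le m$. Let
$$
\calC:=\{0,1,\ldots,m\}\cup\{v\in\calF:\ v>u_m\}.
$$
An element $a$ of the second set satisfies $a>k$ for all $k\le m$. For $0\le k\le m$ and $a_0,\ldots,a_k\in\calC$, we consider on $\C\setminus\R$ the flag minor
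$$
M[a_0,\ldots,a_k]:=\det\big(g_{i,a_j}\big)_{0\le i,j\le k}.
$$
The empty minor is $1$. For a subset $J$ of $\{0,\ldots,m\}$, the notation $M[J]$ refers to the increasing order.

\subsection{Analytic continuation}

The row $\mathbf g_i:=(g_{i,a})_{a\in\calC}$ is holomorphic outside $\Delta_{i+1}$. By~\eqref{eq:g} and~\eqref{eq:mult},
\begin{equation}\label{eq:rows}
\mathbf g_{i-1}\equiv\wh{\sigma_i}\,\mathbf g_i\quad\text{on }\Delta_i,\qquad 1\le i\le m.
\end{equation}
For this reason only the last cut survives in a flag minor.

\begin{lem}\label{lem:cont}
The minor $M[a_0,\ldots,a_k]$ extends holomorphically to $\C\setminus\Delta_{k+1}$, and is real on $\R\setminus\Delta_{k+1}$. At infinity it is $\calO(z^{-e})$, where $e$ is the number of indices $j$ with $a_j>k$. Moreover, if $a_0,\ldots,a_{m-1}\le m$ and $c$ is a child of $u_m$, then for every $a\in\calC$
\begin{equation}\label{eq:last}
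M[a_0,\ldots,a_{m-1},a]\equiv M[a_0,\ldots,a_{m-1}]\,g_{c,a}\,\wh{\sigma_c}\quad\text{on }\Delta_c.
\end{equation}
\end{lem}

\begin{proof}
Let $x\in\R\setminus\Delta_{k+1}$, and let $S$ be the set of $i\in\{1,\ldots,k\}$ such that $x\in\Delta_i$. No two elements of $S$ are consecutive. For each $i\in S$, subtract $\wh{\sigma_i}\,\mathbf g_i$ from $\mathbf g_{i-1}$. The minor does not change, and by~\eqref{eq:rows} all its entries become holomorphic at $x$. It is real at $x$ since it commutes with complex conjugation. At infinity all the entries are bounded, and those of a column with $a_j>k$ are $\calO(1/z)$.

For~\eqref{eq:last}, take $k=m$ and $x\in\Delta_c$, and perform the same operations. As $x\notin\Delta_m$, they involve only the rows $0,\ldots,m-1$. All the entries become holomorphic at $x$, except possibly $g_{m,a}$, whose cofactor is still $M[a_0,\ldots,a_{m-1}]$. Finally $g_{m,a}\equiv g_{c,a}\wh{\sigma_c}$ on $\Delta_c$, because the intervals of the children of $u_m$ are disjoint.
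\end{proof}

We shall also use the three-term Pl\"ucker relation. If $I$ is a list of at most $m-1$ elements of $\calC$ and $a,b,c\in\calC$, then
\begin{equation}\label{eq:plucker}
M[I,a]\,M[I,b,c]-M[I,b]\,M[I,a,c]+M[I,c]\,M[I,a,b]=0.
\end{equation}
This holds for any matrix. Indeed, by density we may assume that $M[I]\neq0$. Column operations then reduce it to the case where $I$ is empty, which is the expansion of a $3\times3$ determinant with two equal rows.

\subsection{The minors do not vanish}

\begin{prop}\label{prop:minors}
Let $J\subset\{0,\ldots,m\}$ have $k+1$ elements, $e(J)$ of which are larger than~$k$.
\begin{itemize}
\item[$(i)$] The minor $M[J]$ has no zero in $\C\setminus\Delta_{k+1}$, and its order of vanishing at infinity is exactly $e(J)$.
\item[$(ii)$] Assume that $k<m$. Let $j\in J$, and let $I$ list the other elements of $J$. There exists a definite measure $\tau$ on $\Delta_{k+1}$ such that, for every $a\in\calC$,
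$$
\frac{M[I,a]}{M[I,j]}\equiv M[I,j,a]\,\wh\tau\quad\text{on }\Delta_{k+1}.
$$
\end{itemize}
\end{prop}

\begin{proof}
We write $J-j$ and $J+b$ for the removal and the addition of an element. Let $k<m$. By Lemma~\ref{lem:cont}, the minors of sizes $k$ and $k+2$ are holomorphic near $\Delta_{k+1}$ and real on it. Call a pair $(j,b)$, with $j\in J$ and $b\in\{0,\ldots,m\}\setminus J$, \emph{regular} for $J$ if $M[J-j]$ and $M[J+b]$ have no zero on $\Delta_{k+1}$. When $(i)$ holds for $J$ and the pair is regular, we set
$$
\theta_J(j,b):=\frac{M[J-j+b]}{M[J]\,M[J-j]\,M[J+b]}.
$$
Let $(j,b)$ and $(j',b')$ be regular, so that $(j,b')$ is regular too. For $b\ne b'$ and for $j\ne j'$ respectively, relation~\eqref{eq:plucker} gives, with suitable signs,
\begin{align*}
\theta_J(j,b)\pm\theta_J(j,b')&=\pm\frac{M[J-j+b+b']}{M[J-j]\,M[J+b]\,M[J+b']},\\
\theta_J(j,b')\pm\theta_J(j',b')&=\pm\frac{M[J-j-j'+b']}{M[J-j]\,M[J-j']\,M[J+b']}.
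\end{align*}
The right-hand sides are holomorphic near $\Delta_{k+1}$. Consequently
\begin{equation}\label{eq:transfer}
\theta_J(j,b)\equiv\pm\,\theta_J(j',b')\quad\text{on }\Delta_{k+1}.
\end{equation}

We now prove $(i)$, together with the following assertion:
\begin{itemize}
\item[$(iii)$] if $k<m$, there is a regular pair $(j,b)$ such that $\theta_J(j,b)$ has a definite jump on $\Delta_{k+1}$.
\end{itemize}
We argue for all $k$ at once, by induction on the non-negative integer
$$
\lambda(J):=\sum_{j\in J}j-(0+1+\cdots+k).
$$
If $\lambda(J)=0$, then $J=\{0,\ldots,k\}$ and $M[J]=1$. For $k<m$ the pair $(k,k+1)$ is regular, and $\theta_J(k,k+1)=g_{k,k+1}=\wh{\sigma_{k+1}}$.

Let $\lambda(J)>0$. Then $k<m$, and we can choose $b\in J$ and $j\notin J$ with $0\le j\le k<b$. Put $J^*:=J-b+j$, so that $e(J^*)=e(J)-1$. The three sets
$$
J^*,\qquad J^*-j=J-b,\qquad J^*+b=J+j
$$
have a smaller value of $\lambda$ than $J$: the differences are $b-j$, $b-k$ and $k+1-j$. Hence $(i)$ holds for them (trivially if the second one is empty). Thus $(j,b)$ is regular for $J^*$, and $(b,j)$ is regular for $J$. By $(iii)$ for $J^*$ and~\eqref{eq:transfer}, the function $\theta_{J^*}(j,b)$ has a definite jump on $\Delta_{k+1}$. So does
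$$
\rho:=M[J]/M[J^*].
$$
Now $\rho$ is holomorphic outside $\Delta_{k+1}$, and it is $\calO(1/z)$ by Lemma~\ref{lem:cont} and $(i)$ for $J^*$. It is therefore the Cauchy transform of a definite measure on $\Delta_{k+1}$. Lemma~\ref{lem:inverse} yields $(i)$ for $J$. It also shows that $1/\rho$ has a definite jump, and so has
$$
\theta_J(b,j)=\frac{1}{\rho\,M[J-b]\,M[J+j]}.
$$
This completes the induction.

It remains to prove $(ii)$. By $(i)$ all pairs are regular. Choose $b\in\{0,\ldots,m\}\setminus J$. By $(iii)$ and~\eqref{eq:transfer} there is a definite measure $\tau$ such that
$$
\frac{M[I,b]}{M[I,j]\,M[I,j,b]}\equiv\wh\tau\quad\text{on }\Delta_{k+1}.
$$
For any $a\in\calC$, relation~\eqref{eq:plucker} reads
$$
\frac{M[I,a]}{M[I,j]}=M[I,j,a]\,\frac{M[I,b]}{M[I,j]\,M[I,j,b]}+\frac{M[I,a,b]}{M[I,j,b]},
$$
and the last term is holomorphic near $\Delta_{k+1}$.
\end{proof}

\section{Proof of the bound on the number of zeros}\label{sec:proof}

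We prove Theorem~\ref{theo:4} by induction on the number of descendants of $u$. We assume that $A_u$ has at least $N_u$ zeros on $\Delta_u$, and we show that $p_v=0$ for all $v\ge u$. The vertices up to the first fork are eliminated one at a time, in an order dictated by $\nn$. The induction hypothesis then applies beyond the fork.

\subsection{The order of elimination}

We first delete the vertices $v>u$ with $N_v=0$. This changes neither $A_u$ nor the validity of~\eqref{eq:C}. Starting from $u_0=u$, we pass to the only child as long as there is exactly one. We obtain a path $u_0,\ldots,u_m$ whose last vertex is a leaf or a fork, and we use the notation of \S~\ref{sec:minors} for it. The set $\calC$ consists of $u$ and all its descendants.

If $v>u_m$, then $u_m$ is a fork, and another of its branches contains a vertex $w$ with $n_w\ge1$. Hence~\eqref{eq:C} gives
\begin{equation}\label{eq:trunk}
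n_v-1\le n_j\qquad\text{for }v>u_m\text{ and }0\le j\le m.
\end{equation}

Let $\varepsilon_k(a)=1$ if $a>k$, and $\varepsilon_k(a)=0$ otherwise. For $k=0,1,\ldots,m$ in turn, we choose an element $j_k$ of $\{0,\ldots,m\}\setminus\{j_0,\ldots,j_{k-1}\}$ at which $n_j-\varepsilon_k(j)$ is largest. Then
\begin{equation}\label{eq:greedy}
n_a-\varepsilon_k(a)\le n_{j_k}-\varepsilon_k(j_k)\qquad\text{for all }a\in\calC\setminus\{j_0,\ldots,j_{k-1}\}.
\end{equation}
For $a\le m$ this is the definition of $j_k$. For $a>m$ it follows from~\eqref{eq:trunk}, since at least one $j\le k$ is still available at step $k$.

\subsection{Propagation of the zeros}

For $0\le k\le m$ we set
$$
D_k:=M[j_0,\ldots,j_k],\qquad F_k:=\sum_{a\in\calC}p_a\,M[j_0,\ldots,j_{k-1},a],
$$
and $D_{-1}:=1$. We have $F_0=A_u$ and $D_m=\pm1$. By Lemma~\ref{lem:cont} and Proposition~\ref{prop:minors}$(i)$, the quotient $F_k/D_k$ is holomorphic outside $\Delta_{k+1}$. The contribution of $a$ to it vanishes if $a\in\{j_0,\ldots,j_{k-1}\}$, and is $\calO(z^{n_a-1-\varepsilon_k(a)+\varepsilon_k(j_k)})$ otherwise. Thus~\eqref{eq:greedy} implies
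\begin{equation}\label{eq:growth}
F_k(z)/D_k(z)=\calO\big(z^{n_{j_k}-1}\big).
\end{equation}
For $k<m$, Proposition~\ref{prop:minors}$(ii)$ provides a definite measure $\tau_k$ such that
$$
F_k/D_k\equiv F_{k+1}\,\wh{\tau_k}\quad\text{on }\Delta_{k+1}.
$$
Since $\Delta_k$ is disjoint from $\Delta_{k+1}$, we may apply Lemma~\ref{lem:zeros} with $s=1$ for $k=0,\ldots,m-1$. It follows that
\begin{equation}\label{eq:count}
F_k\text{ has at least }N_u-n_{j_0}-\cdots-n_{j_{k-1}}\text{ zeros on }\Delta_k,\qquad0\le k\le m.
\end{equation}

\subsection{Crossing the fork}

Suppose that $u_m$ is a fork. By~\eqref{eq:last}, for each child $c$ of $u_m$ we have
$$
F_m\equiv D_{m-1}\,A_c\,\wh{\sigma_c}\quad\text{on }\Delta_c,
$$
and $D_{m-1}$ is real and has no zero on $\Delta_c$. By~\eqref{eq:growth} and~\eqref{eq:count}, Lemma~\ref{lem:zeros} applies to $f=F_m$, with $n=n_{j_m}$ and $N=\sum_cN_c$. By the induction hypothesis, every $A_c$ that is not identically zero has at most $N_c-1$ zeros on $\Delta_c$. The inequality of Lemma~\ref{lem:zeros} is then impossible, so all the $A_c$ vanish identically. The induction hypothesis now shows that $p_v=0$ for all $v>u_m$.

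Whether $u_m$ is a fork or a leaf, only $p_{j_0},\ldots,p_{j_m}$ are left. If they are not all zero, let $k$ be the largest index such that $p_{j_k}\ne0$. Then $F_k=p_{j_k}D_k$ has at most $n_{j_k}-1$ zeros on $\Delta_k$, which contradicts~\eqref{eq:count}. Theorem~\ref{theo:4} is proved, and with it Theorems~\ref{theo:2} and~\ref{theo:1}$(i)$.

\section{Construction of non-normal multi-indices}\label{sec:counter}

We say that a continuous function has $N$ \emph{sign changes} on an interval if it takes non-zero values of alternating signs at some $N+1$ increasing points of it. We say that a vertex $u$ with $N_u\ge1$ \emph{oscillates} if some form $A_u$ as in~\eqref{eq:A} has $N_u$ sign changes on $\Delta_u$. This depends only on the $n_v$ for $v\ge u$ and on the $\sigma_v$ for $v>u$.

The values of $A_u$ on $\Delta_u$ are sums of integrals of continuous functions against products of these measures. Oscillation therefore persists under small weak perturbations of the measures. In particular we may construct it with finitely supported measures, and then spread out the atoms.

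We make a fork oscillate, and then carry the oscillation to the root.

\subsection{Oscillation at a fork}

\begin{lem}\label{lem:fork}
Let $E_0,E_1,E_2$ be disjoint compact intervals of positive length. After exchanging $E_1$ and $E_2$ if necessary, there exist $n\ge3$, finitely supported positive measures $s_1,s_2$ on $E_1,E_2$, and real polynomials with $\deg p_0<1$, $\deg p_1<n$, $\deg p_2<2$, such that $p_0+p_1\wh{s_1}+p_2\wh{s_2}$ has $n+3$ sign changes on $E_0$.
\end{lem}

\begin{proof}
Choose interior points of $E_1$ and $E_2$ at different distances from an interior point $z_0$ of $E_0$. After an exchange and a translation, they are $0\in E_1$ and $y_2\in E_2$, with $|z_0|<|z_0-y_2|$. Then $E_0$ and $E_1$ lie on the same side of $y_2$. We take $y_1\in E_2$ on that side of $y_2$. We also take $\delta>0$ so small that $x_1:=-\delta$ and $x_2:=\delta$ are interior to $E_1$, and are closer to $z_0$ than $y_2$ is.

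Let $n\ge 3$ be odd, and let $W$ be a monic polynomial with $n+3$ simple roots in a fixed small neighbourhood of $z_0$ in $E_0$. For some $\kappa<1$ independent of $n$, we have
\begin{equation}\label{eq:W}
0<W(x)\le\kappa^{n}\,W(y_2)\qquad\text{for }x\in\{x_1,x_2,y_1\}.
\end{equation}
For $t=(t_1,t_2)\in[0,\eta]^2$, put
$$
R_t(z):=z-\frac{t_1}{z-x_1}-\frac{t_2}{z-x_2},\qquad Q_t(z):=(z^2-\delta^2)R_t(z).
$$
We fix $\eta>0$ so small that the monic cubic $Q_t$ always has three simple roots in $E_1$. The numbers $y_jQ_t(y_j)$ then stay between two positive constants. Let $\ell_t$ be the affine function such that
\begin{equation}\label{eq:ell}
\ell_t(y_j)=\frac{W(y_j)}{y_jQ_t(y_j)},\qquad j=1,2.
\end{equation}
By~\eqref{eq:W}, uniformly in $t$ as $n\to\infty$,
$$
\frac{\ell_t(x_i)}{W(y_2)}=\frac{x_i-y_1}{y_2-y_1}\cdot\frac1{y_2Q_t(y_2)}+o(1).
$$
The main term is at most a negative constant, since $y_1$ lies between $x_i$ and $y_2$. Using~\eqref{eq:W} again, we see that for large $n$ the continuous map
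$$
t\longmapsto\Big(-\frac{W(x_i)}{2\delta^2\ell_t(x_i)}\Big)_{i=1,2}
$$
sends $[0,\eta]^2$ into $(0,\eta]^2$. By Brouwer's theorem it has a fixed point $t$.

Let $\Pi(z):=(z-y_1)(z-y_2)$ and
$$
p_1(z):=\frac{W(z)}{(z^2-\delta^2)\Pi(z)}-\frac{z\,\ell_t(z)R_t(z)}{\Pi(z)}.
$$
This function has no pole at $y_j$ by~\eqref{eq:ell}, and none at $x_i$ because $t$ is a fixed point. It is thus a polynomial of degree less than $n$. As $t_1,t_2>0$, the function $1/R_t$ has positive residues, so $1/R_t=\wh{s_1}$ for a positive measure $s_1$ carried by the roots of $Q_t$. Let $s_2$ be the sum of the unit masses at $y_1$ and $y_2$. Let $p_2$ be the affine function whose value at $y_j$ is the residue of $z\ell_t/\Pi$ there. Then $z\ell_t/\Pi-p_2\wh{s_2}$ is a constant $p_0$, and
$$
p_0+p_1\wh{s_1}+p_2\wh{s_2}=\frac{W}{Q_t\,\Pi}
$$
changes sign at each root of $W$.
\end{proof}

For well-chosen intervals a much smaller multi-index is enough.

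\begin{lem}\label{lem:small}
Let $\wh{s_1}(z)=z/(z^2-1)$ and $\wh{s_2}(z)=1/(z-9)$. There is a real affine function $p_1$ such that $p_1\wh{s_1}+\wh{s_2}$ has $3$ sign changes on $[3/2,2]$.
\end{lem}

\begin{proof}
The quotient
$$
\rho(z):=\frac{\wh{s_2}(z)}{\wh{s_1}(z)}=1+\frac1{9z}+\frac{80}{9(z-9)}
$$
satisfies $\rho''(3/2)>0>\rho''(2)$ and $\rho'''<0$. Let $z_0\in(3/2,2)$ be the zero of $\rho''$. For small $\epsilon>0$, the function $\rho(z)-\rho(z_0)-(\rho'(z_0)-\epsilon)(z-z_0)$ has three sign changes near $z_0$. We multiply it by $\wh{s_1}$.
\end{proof}

\subsection{From a vertex to its parent}

\begin{lem}\label{lem:measure}
Let $h$ be continuous with $N\ge1$ sign changes on $\Delta$. There is a positive measure $\sigma$, with infinite support contained in the interior of $\Delta$, such that
\begin{equation}\label{eq:orth}
\int x^\nu h(x)\,\dd\sigma(x)=0,\qquad0\le\nu<N,
\end{equation}
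and such that $\wh{h\sigma}$ has no zero outside $\Delta$. One can also satisfy~\eqref{eq:orth} with $\dd\sigma=\pi(x)\,\dd x$, where $\pi$ is a polynomial positive on $\Delta$.
\end{lem}

\begin{proof}
Take $N+1$ disjoint closed intervals in the interior of $\Delta$, in increasing order, on which $h$ is alternately positive and negative. Let $\omega_0,\ldots,\omega_N$ be their Lebesgue measures. The maximal minors of the $N\times(N+1)$ matrix $\big(\int x^\nu|h|\,\dd\omega_i\big)$ are integrals of Vandermonde determinants against positive measures, so they are positive. By Cramer's rule, the matrix $\big(\int x^\nu h\,\dd\omega_i\big)$ has rank $N$ and its kernel contains a vector $(c_i)$ with positive entries. We take $\sigma=\sum_ic_i\omega_i$.

There is a polynomial $q$ of degree $N$ with $qh>0$ on the support of $\sigma$. By~\eqref{eq:orth} we have $q\,\wh{h\sigma}=\wh{qh\sigma}$, which has no zero outside $\Delta$.

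For the last assertion, approximate each $\omega_i$ weakly by measures with polynomial densities positive on $\Delta$. The kernel varies continuously, so it still contains a positive vector.
\end{proof}

\begin{lem}\label{lem:lift}
Let $b$ be an oscillating vertex with parent $a$. Assume that $n_a\ge n_v$ for all $v\ge b$, and that $n_v=0$ for the other descendants of $a$.
\begin{itemize}
\item[$(i)$] One can choose $\sigma_b$ so that $a$ oscillates.
\item[$(ii)$] If $n_b=0$, one can choose $\sigma_b$, and modify the measures of the children of $b$, so that $a$ oscillates for the multi-index in which $n_a$ and $n_b$ are exchanged.
\end{itemize}
\end{lem}

\begin{proof}
Let $A_b$ have $N_b$ sign changes on $\Delta_b$. Let $W$ be monic with $N_a=n_a+N_b$ simple roots in the interior of $\Delta_a$. We apply the first part of Lemma~\ref{lem:measure} to $h=A_b/W$, and call $\sigma_b$ the resulting measure. The function $f:=W\,\wh{h\sigma_b}$ changes sign at each root of $W$, and it is $\calO(z^{n_a-1})$. On $\Delta_b$ we have
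$$
f\equiv A_b\,\wh{\sigma_b}\equiv\sum_{v\ge b}p_v\,g_{a,v}.
$$
The difference between the two extreme members is thus a real polynomial $p_a$ of degree less than $n_a$. This means that $f=A_a$, and proves $(i)$.

For $(ii)$, let $x_0$ be the midpoint of $\Delta_b$ and $\ell(z):=L(z-x_0)$, with $L>0$ large. The function $\ell-\wh{\sigma_b}$ maps the upper half-plane into itself. It has no zero outside $\Delta_b$, since the support of $\sigma_b$ is interior to $\Delta_b$. By the Nevanlinna representation of $-1/(\ell-\wh{\sigma_b})$, we have
$$
\varphi:=\frac1{\ell-\wh{\sigma_b}}=\wh{\sigma_b^*}
$$
for a positive measure $\sigma_b^*$ on $\Delta_b$, with infinite support. For each child $c$ of $b$ we put $\sigma_c^*:=\sigma_c/\varphi$. This measure is definite, and its sign can be absorbed in the polynomials. We denote by $g^*$ the weight functions of the modified measures.

Let $v\ge c$ and $s:=g_{c,v}\sigma_c$. By~\eqref{eq:product} and $\wh{\sigma_b}=\ell-1/\varphi$,
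$$
g_{a,v}(z)=\wh s(z)\,\wh{\sigma_b}(z)-\int\frac{\wh{\sigma_b}(x)}{z-x}\,\dd s(x)=C_v-\frac{\wh s(z)}{\varphi(z)}+g^*_{b,v}(z),
$$
where $C_v=L\,s(\Delta_c)$. Formula~\eqref{eq:product} also gives $\varphi\,g^*_{b,v}=g^*_{a,v}+\wh s$. Hence $\varphi\,g_{a,v}=C_v\varphi+g^*_{a,v}$. Since $p_b=0$ and $\varphi=g^*_{a,b}$, we obtain
$$
\varphi\,A_a=\Big(p_a+\sum_{v>b}C_vp_v\Big)g^*_{a,b}+\sum_{v>b}p_v\,g^*_{a,v}.
$$
The first coefficient has degree less than $n_a$, so this is a form for the exchanged multi-index. It has $N_a$ sign changes on $\Delta_a$, where $\varphi$ does not vanish.
\end{proof}

\subsection{End of the construction}

Suppose that a root $r$ oscillates and that $\nn$ vanishes outside its tree, so that $N_r=|\nn|$. After a small perturbation, all the $\sigma_v$ with $v\ne r$ have polynomial densities positive on $\Delta_v$. Lemma~\ref{lem:measure} provides a measure $\sigma_r$ of the same kind such that
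$$
\wh{A_r\sigma_r}(z)=\calO\big(z^{-|\nn|-1}\big).
$$
The left-hand side is of the form $\sum_vp_vf_v-p$, so $\nn$ is not normal.

\begin{proof}[Proof of Theorem~\ref{theo:1}$(ii)$]
Apply Lemma~\ref{lem:fork} to the intervals of a fork and of two of its children. Give these three vertices the indices $1$, $n$, $2$ of the lemma, give the index $n$ to the ancestors of the fork, and $0$ to all other vertices. Then the fork oscillates for suitable measures. By repeated use of Lemma~\ref{lem:lift}$(i)$, so does the root of its tree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:3}]
Let $t\ge u$ be the last common ancestor of $v$ and $w$, and let $c_1\le v$ and $c_2\le w$ be children of $t$. Take $\Delta_t=[3/2,2]$, $\Delta_{c_1}=[-1,1]$ and $\Delta_{c_2}=[9,10]$, and take all the other intervals disjoint from these and from each other. Choose arbitrary measures for the descendants of $t$ other than $c_1,c_2$. With $s_1,s_2$ as in Lemma~\ref{lem:small}, choose $\sigma_{c_1}$ and $\sigma_{c_2}$ weakly close to $s_1/|g_{c_1,v}|$ and $s_2/|g_{c_2,w}|$. Then $t$ oscillates for the indices $n_t=0$, $n_v=2$, $n_w=1$, the other descendants of $t$ having index $0$.

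We now go towards the root, giving the index $2$ to each new vertex. Until $u$ is reached we use Lemma~\ref{lem:lift}$(ii)$, which moves the index $0$ from $t$ to $u$. After that we use Lemma~\ref{lem:lift}$(i)$. In the end the root oscillates for the multi-index of the statement.
\end{proof}

\section{Beyond condition~\eqref{eq:C}: a parity phenomenon}\label{sec:beyond}

Theorem~\ref{theo:3} shows that no inequality can be removed from~\eqref{eq:C}. A particular multi-index may nevertheless violate~\eqref{eq:C} and be normal for all systems.

\begin{prop}\label{prop:parity}
Let $\calF$ consist of a root $0$ and its two children $1$ and $2$. If $n_0=0$ and $n_1+n_2$ is even, then $\nn$ is normal for every generalized Nikishin system on $\calF$.
\end{prop}

\begin{proof}
We may assume that $n_1\ge n_2$. By the argument of \S~\ref{sec:normal}, it is enough to show that $p_1=p_2=0$ when $A_0=p_1\wh{\sigma_1}+p_2\wh{\sigma_2}$ has $n_1+n_2$ zeros on $\Delta_0$. Let $W$ be the monic polynomial with these roots. Its degree is even, so it is positive on $\R\setminus\Delta_0$.

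Write $1/\wh{\sigma_1}=\ell-\wh\tau$ with $\tau$ positive, as in~\eqref{eq:inverse}. Let $\mu$ be the measure equal to $-\wh{\sigma_2}\,\tau$ on $\Delta_1$ and to $\sigma_2/\wh{\sigma_1}$ on $\Delta_2$. It is definite, because the sign of $\wh{\sigma_2}$ on $\Delta_1$ is opposite to that of $\wh{\sigma_1}$ on $\Delta_2$. The function $p_2A_0/(W\wh{\sigma_1})$ is holomorphic outside $\Delta_1\cup\Delta_2$ and is $\calO(z^{-2})$. By~\eqref{eq:mult} it is the Cauchy transform of $p_2^2\mu/W$, so this measure has total mass zero. Hence $p_2=0$, and then $p_1=0$.
\end{proof}

Thus $(n_0,n_1,n_2)=(0,3,1)$ is always normal, whereas $(0,2,1)$ is not. A complete list of the multi-indices that are normal for all systems on a given forest must therefore take parity into account. We leave its determination open.

\def\refname{Bibliography}
\end{document}
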